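# The detectable spectrum for adjoint pairs and the Friedrichs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the spectrum of a non-selfadjoint operator can be read off from boundary measurements. In the framework of boundary triples we prove that, for perturbations of selfadjoint operators in the Matsaev ideal $\mathfrak S_\omega$, the singular points of the Titchmarsh–Weyl $M$-function form exactly the spectrum of the detectable part of the operator, essential spectrum included. The theorem extends to unperturbed operators with thin complex spectrum. The ideal cannot be enlarged: every ideal not contained in $\mathfrak S_\omega$ yields a completely detectable Friedrichs model with intervals of spectrum across which the $M$-function is analytic. We also show that the spectrum of a Schrödinger operator with slowly decaying imaginary potential is determined by measurements on any open piece of the boundary.

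## 1. Introduction

In this paper we identify the part of the spectrum of a non-selfadjoint operator which is visible in its Titchmarsh–Weyl function $M$. The guiding example is the Friedrichs model in $L^2(\mathbb R)$,
$$(Af)(x)=xf(x)+(Kf)(x).\tag{1.1}$$
For $K$ of rank one, Brown, Marletta, Naboko and Wood [8] computed its detectable subspaces in several cases and found an intricate dependence on $K$. We show that the spectrum carried by these subspaces nevertheless obeys a single rule. Let $T$ be a non-degenerate realisation of (1.1). Its detectable part $T_d$ is obtained by discarding the states which cannot be reached, or cannot be observed, from the boundary. Then
$$\sigma(T_d)=\{\text{singular points of }M\}\tag{1.2}$$
whenever $\operatorname{Im}K$ belongs to the Matsaev ideal
$$\mathfrak S_\omega=\Big\{G\text{ compact}:\ \sum_{j\ge1}s_j(G)/j<\infty\Big\},$$
where $s_j(G)$ are the singular values. This ideal contains every Schatten class. No smoothness and no limiting absorption principle are required.

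The rule (1.2) is a case of a theorem on general adjoint pairs (Theorem 4.3). The summability condition is sharp: (1.2) fails for the Friedrichs model in every ideal not contained in $\mathfrak S_\omega$ (Theorem 5.1).

For simple symmetric operators, the Weyl function determines the operator up to unitary equivalence [9, 17, 18], and Behrndt and Rohleder [2, 3] obtained the resulting description of the spectrum for elliptic operators. For adjoint pairs one has only the weak equivalence of Malamud and Mogilevskii [20], which need not preserve the spectrum. Whether $M$ has the same singularities as the resolvent bordered by projections onto the detectable subspaces is the question studied by Brown, Hinchcliffe, Marletta, Naboko and Wood [5]; it reappears as Question 3 in [7]. It is answered positively in [5, Theorems 3.5, 3.6] for finite-dimensional sections of the bordered resolvent and for isolated singularities. The same paper gives a counterexample whose spectrum is a half-plane, and leaves open why a Hain–Lüst operator behaves better. In systems theory, (1.2) is called spectral minimality. It fails in general, and is known for special classes such as symmetric or $J$-positive realisations [1, 11, 12].

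The difficulty is to pass from finite-dimensional sections to closed subspaces, since analytic continuations can be arbitrarily large near the essential spectrum. We do this by a normal families argument, using Domar's proof [10] of Levinson's $\log\log$ theorem; see [4] for recent versions near thin sets. Since eigenvalues may accumulate at the essential spectrum, we use an estimate of the resolvent in the mean in place of a pointwise majorant. The link between $\mathfrak S_\omega$, resolvent growth and Levinson's condition is due to Matsaev and Lyubich [19, 21], and Radjabalipour and Radjavi [22] used this ideal to prove decomposability. Herrero [13] showed with weighted shifts that their result is essentially sharp. Our counterexample adapts the weighted shift idea to the $M$-function.

Section 2 defines the detectable part and Section 3 sets up the Friedrichs model. The main theorem is proved in Section 4. Section 5 establishes its sharpness, and Section 6 applies it to Schrödinger and Hain–Lüst operators.

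## 2. Preliminaries: the detectable part

This section fixes the notation and isolates the identities on which the proofs depend. Hilbert spaces are separable, $D(z,r)$ is an open disc, and $R(\lambda)=(T-\lambda)^{-1}$.

Let $A,\widetilde A$ be closed, densely defined operators in $H$ with $\widetilde A\subseteq A^*$. A boundary triple consists of Hilbert spaces $\mathcal H,\mathcal K$ and surjections
$$(\Gamma_1,\Gamma_2):\operatorname{Dom}\widetilde A^*\to\mathcal H\times\mathcal K,\qquad(\widetilde\Gamma_1,\widetilde\Gamma_2):\operatorname{Dom}A^*\to\mathcal K\times\mathcal H,$$
bounded in the graph norms and with kernels $\operatorname{Dom}A$ and $\operatorname{Dom}\widetilde A$, such that
$$\langle\widetilde A^*u,v\rangle-\langle u,A^*v\rangle=\langle\Gamma_1u,\widetilde\Gamma_2v\rangle-\langle\Gamma_2u,\widetilde\Gamma_1v\rangle.\tag{2.1}$$
For bounded $B:\mathcal K\to\mathcal H$, let $T=A_B$ be the restriction of $\widetilde A^*$ to $\ker(\Gamma_1-B\Gamma_2)$. For $\lambda\in\rho(T)$, the solution operators and the $M$-function are defined by
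$$S_\lambda=\big((\Gamma_1-B\Gamma_2)|_{\ker(\widetilde A^*-\lambda)}\big)^{-1},\quad\widetilde S_{\bar\lambda}=\big((\widetilde\Gamma_1-B^*\widetilde\Gamma_2)|_{\ker(A^*-\bar\lambda)}\big)^{-1},\quad M(\lambda)=\Gamma_2S_\lambda .$$
They are bounded, and for $\lambda,\mu\in\rho(T)$ they satisfy
$$S_\lambda=S_\mu+(\lambda-\mu)R(\lambda)S_\mu,\qquad\widetilde S_{\bar\lambda}=\widetilde S_{\bar\mu}+(\bar\lambda-\bar\mu)R(\lambda)^*\widetilde S_{\bar\mu};\tag{2.2}$$
see [6] and [5, Section 2]. By (2.1),
$$(\lambda-\mu)\langle S_\lambda f,\widetilde S_{\bar\mu}g\rangle=\langle f,\widetilde\Gamma_2\widetilde S_{\bar\mu}g\rangle-\langle M(\lambda)f,g\rangle.$$
Subtracting the case $\lambda=\mu$ gives
$$M(\lambda)-M(\mu)=-(\lambda-\mu)\widetilde S_{\bar\mu}^{\,*}S_\lambda.\tag{2.3}$$

**Definition 2.1.** A *system* is a closed, densely defined operator $T$ with $\rho(T)\ne\emptyset$, together with bounded operators $S_\lambda$, $\widetilde S_{\bar\lambda}$, $M(\lambda)$, $\lambda\in\rho(T)$, satisfying (2.2) and (2.3).

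This covers partial boundary data as well as boundary triples. Moreover, any two vectors $f,g\in H$ define a system through
$$S_\lambda=R(\lambda)f,\qquad\widetilde S_{\bar\lambda}=R(\lambda)^*g,\qquad M(\lambda)=-\langle R(\lambda)f,g\rangle.\tag{2.4}$$

In every system, (2.2) and (2.3) give
$$\widetilde S_{\bar\nu}^{\,*}R(\lambda)S_\mu=-M[\lambda,\mu,\nu],\qquad\lambda,\mu,\nu\in\rho(T),\tag{2.5}$$
where $M[\lambda,\mu,\nu]$ is the second divided difference of $M$.

Put
$$\mathcal S=\operatorname{Span}_{\lambda\in\rho(T)}\operatorname{Ran}S_\lambda,\qquad\widetilde{\mathcal S}=\operatorname{Span}_{\lambda\in\rho(T)}\operatorname{Ran}\widetilde S_{\bar\lambda}.$$
These spans are denoted $\mathcal T_B$ and $\widetilde{\mathcal T}_{B^*}$ in [8]. Their closures are the *detectable subspaces*. If $\widetilde P$ is the orthogonal projection onto the closure of $\widetilde{\mathcal S}$, the *bordered resolvent* is $\widetilde PR(\lambda)|_{\overline{\mathcal S}}$.

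By (2.2), both $\overline{\mathcal S}$ and $\widetilde{\mathcal S}^\perp$ are invariant under every $R(\lambda)$. As in Kalman's decomposition, set
$$\mathcal N=\overline{\mathcal S}\cap\widetilde{\mathcal S}^\perp,\qquad H_d=\overline{\mathcal S}\ominus\mathcal N,\qquad R_d(\lambda)=PR(\lambda)|_{H_d},$$
where $P$ is the orthogonal projection onto $H_d$.

**Lemma 2.2.** *The sets $P\mathcal S$ and $P\widetilde{\mathcal S}$ are dense in $H_d$, the function $R_d$ satisfies the resolvent identity, and*
$$\langle R(\lambda)u,v\rangle=\langle R_d(\lambda)Pu,Pv\rangle,\qquad u\in\mathcal S,\ v\in\widetilde{\mathcal S}.\tag{2.6}$$

*Proof.* Density of $P\mathcal S$ is clear. A vector of $H_d$ orthogonal to $P\widetilde{\mathcal S}$ lies in $\mathcal N$, and so vanishes. For $u\in\overline{\mathcal S}$ we have $u-Pu\in\mathcal N$, whence $PR(\lambda)u=R_d(\lambda)Pu$. This gives the resolvent identity. It also gives (2.6), because $(I-P)R(\lambda)u\in\mathcal N$ is orthogonal to $v$. ∎

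Thus $R_d$ is the resolvent of a closed linear relation $T_d$ in $H_d$, the *detectable part* of $T$. For any $\mu\in\rho(T)$, a point $\lambda$ belongs to $\rho(T_d)$ exactly when $I-(\lambda-\mu)R_d(\mu)$ is invertible.

If $\|z_nR(z_n)\|$ is bounded for some sequence $z_n\to\infty$, as in all our examples, then $-z_nR_d(z_n)\to I$ strongly, and $T_d$ is a densely defined operator. If both detectable subspaces equal $H$, then $T_d=T$.

**Definition 2.3.** A function $F$ holomorphic on $\rho(T)$ is *regular* at $\lambda_0$ if some function holomorphic on a neighbourhood $U$ of $\lambda_0$ agrees with $F$ on all of $U\cap\rho(T)$. The set of the remaining points is $\operatorname{sing}F$.

Continuation from one side of the spectrum onto another Riemann sheet therefore does not count as regularity.

## 3. The Friedrichs model

We now describe the boundary triple for (1.1). Let $Q$ be multiplication by $x$ in $L^2(\mathbb R)$ and let $K$ be bounded. Define $A=Q+K$ and $\widetilde A=Q+K^*$ on $\{f\in\operatorname{Dom}Q:\int f=0\}$. Both adjoints are defined on those $f\in L^2$ for which $xf-c_f\in L^2$ for some constant $c_f$, and
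$$\widetilde A^*f=xf-c_f+Kf,\qquad A^*f=xf-c_f+K^*f.$$
A boundary triple with $\mathcal H=\mathcal K=\mathbb C$ is given by
$$\Gamma_1f=\widetilde\Gamma_1f=\lim_{r\to\infty}\int_{-r}^rf,\qquad\Gamma_2f=\widetilde\Gamma_2f=c_f.$$
For $K=0$ this is contained in [8, Section 3], and adding a bounded operator affects neither the domains nor (2.1).

Let $A_\infty=Q+K$ on $\operatorname{Dom}Q=\ker\Gamma_2$. For $\lambda\in\rho(A_\infty)$, the kernel of $\widetilde A^*-\lambda$ is spanned by a unique $u_\lambda$ with $\Gamma_2u_\lambda=1$. Put $m(\lambda)=\Gamma_1u_\lambda$.

**Lemma 3.1.** *If $\lambda\in\rho(A_\infty)$ and $m(\lambda)\ne B$, then $\lambda\in\rho(A_B)$ and*
$$M(\lambda)=\frac1{m(\lambda)-B},\qquad(A_B-\lambda)^{-1}g=(A_\infty-\lambda)^{-1}g-\frac{\Gamma_1(A_\infty-\lambda)^{-1}g}{m(\lambda)-B}\,u_\lambda.\tag{3.1}$$
*If $B\neq\pm\pi i$, this applies whenever $|\operatorname{Im}\lambda|$ is large.*

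*Proof.* The formulae follow by applying $\Gamma_1-B\Gamma_2$. For large $|\operatorname{Im}\lambda|$,
$$u_\lambda=\frac1{x-\lambda}-(Q-\lambda)^{-1}\big(I+K(Q-\lambda)^{-1}\big)^{-1}K\frac1{x-\lambda}.$$
Both the function $(x-\lambda)^{-1}$ and the functional $\Gamma_1(Q-\lambda)^{-1}$ have norm $(\pi/|\operatorname{Im}\lambda|)^{1/2}$. Hence $m(\lambda)=\pi i\operatorname{sign}(\operatorname{Im}\lambda)+O(|\operatorname{Im}\lambda|^{-1})$. ∎

## 4. Recovering the spectrum from the $M$-function

In this section we prove the main theorem. The unperturbed spectrum may lie in any set whose complement satisfies a local John condition.

**Definition 4.1.** Let $\Sigma\subset\mathbb C$ be closed and non-empty, and let $d(z)=\operatorname{dist}(z,\Sigma)$. We call $\Sigma$ *accessible* if for every $\lambda_0\in\mathbb C$ there are $\kappa,\ell\in(0,1)$ with the following property. Each $z\in D(\lambda_0,\ell)$ is the initial point of a path $\gamma:[0,\ell]\to\mathbb C$ such that
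$$|\gamma(t)-\gamma(t')|\le|t-t'|,\qquad d(\gamma(t))\ge\kappa t.$$

Accessible sets are nowhere dense. Closed subsets of a Lipschitz graph are accessible, since one can move vertically away from the graph. The condition is local, so finite disjoint unions of accessible sets are accessible.

**Hypothesis 4.2.** There are a closed operator $T_0$ with resolvent $R_0$, an accessible set $\Sigma\supseteq\sigma(T_0)$ and a number $p\ge1$ such that:

- (a) $d(z)^p\|R_0(z)\|$ is bounded on bounded subsets of $\mathbb C\setminus\Sigma$;
- (b) every component of $\mathbb C\setminus\Sigma$ meets $\rho(T)$;
- (c) for some $\mu\in\rho(T)\setminus\Sigma$, the operator $G=R(\mu)-R_0(\mu)$ is compact and $\sum_js_j(G)^{1/p}/j<\infty$.

**Theorem 4.3.** *For every system satisfying Hypothesis 4.2,*
$$\sigma(T_d)=\operatorname{sing}M=\operatorname{sing}\big(\widetilde PR(\cdot)|_{\overline{\mathcal S}}\big).$$
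*In particular, if both detectable subspaces equal $H$, then $\sigma(T)=\operatorname{sing}M$.*

**Remark 4.4.** The principal case is that of a selfadjoint $T_0$, with $\Sigma=\mathbb R$ and $p=1$. The hypothesis then says that $\rho(T)$ meets both half-planes and that the resolvent difference lies in $\mathfrak S_\omega$. Normal operators $T_0$ with accessible spectrum are also covered with $p=1$. If $G$ lies in a Schatten class, then (c) holds for every $p$.

We prepare the proof with two estimates. Let $n(s)=\#\{j:s_j(G)>s\}$.

**Lemma 4.5.** *Assume Hypothesis 4.2. Then $\rho(T)$ is dense in $\mathbb C$. Given $\lambda_0$, with $\kappa,\ell$ as in Definition 4.1, there is a non-increasing function $\Phi:(0,\ell]\to[1,\infty)$ such that*
$$\int_0^\ell\log\Phi(r)\,dr<\infty\tag{4.1}$$
*and the following holds. For all $z\in D(\lambda_0,\ell)$ and $0<r\le\ell$, the disc $D(z,2r)$ contains a disc of radius $\kappa r/4$ on which $\sigma(T)$ is countable and the mean value of $\log^+\|R(\cdot)\|$ is at most $\Phi(r)$.*

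*Proof.* All constants below are independent of $z$ and $r$.

**1. Reduction to a determinant.** For $\lambda\notin\Sigma$ put
$$L_0(\lambda)=I+(\lambda-\mu)R_0(\lambda)=\big(I-(\lambda-\mu)R_0(\mu)\big)^{-1},\qquad L(\lambda)=(\lambda-\mu)L_0(\lambda).$$
Then $I-(\lambda-\mu)R(\mu)=L_0(\lambda)^{-1}(I-L(\lambda)G)$. So $\lambda\in\rho(T)$ exactly when $I-L(\lambda)G$ is invertible, and in that case
$$R(\lambda)=R(\mu)\big(I-L(\lambda)G\big)^{-1}L_0(\lambda).\tag{4.2}$$
By (b) and the analytic Fredholm theorem, $\sigma(T)\setminus\Sigma$ is discrete in $\mathbb C\setminus\Sigma$. Hence $\rho(T)$ is dense.

Let $\Omega_r=\{\lambda\in D(\lambda_0,3\ell):d(\lambda)>\kappa r/2\}$. By (a), $\|L_0\|$ and $\|L\|$ are at most $C_1r^{-p}$ on $\Omega_r$. Put $\varepsilon=1/(2C_1)$ and $n=n(\varepsilon r^p)$. The singular value decomposition gives $G=G_1+G_2$ with
$$\operatorname{rank}G_1=n,\qquad\|G_1\|\le\|G\|,\qquad\|G_2\|\le\varepsilon r^p.$$
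On $\Omega_r$ we have $\|LG_2\|\le1/2$, and
$$I-LG=(I-LG_2)(I-F),\qquad F=(I-LG_2)^{-1}LG_1.$$
Here $F$ is holomorphic, has rank at most $n$, and satisfies $\|F\|\le C_2r^{-p}$. Therefore
$$h(\lambda)=2n\log(1+C_2r^{-p})-\log|\det(I-F(\lambda))|$$
is non-negative and superharmonic on $\Omega_r$.

The space $\operatorname{Ran}F+\operatorname{Ran}F^*$ has dimension at most $2n$ and reduces $F$, and $F$ vanishes on its complement. On this space, $|\det(I-F)|$ is the product of the singular values of $I-F$, each of which is at most $1+\|F\|$. It follows that $\|(I-F)^{-1}\|\le e^h$. By (4.2),
$$\log^+\|R(\lambda)\|\le h(\lambda)+C\log(2/r),\qquad\lambda\in\Omega_r\cap\rho(T).\tag{4.3}$$

**2. A bound at finitely many points.** The set $Z_0=\{\lambda:|\lambda-\lambda_0|\le2\ell,\ d(\lambda)\ge\kappa\ell\}$ is compact. Choose a finite set $Z\subset\rho(T)\cap\Omega_\ell$ such that every point of $Z_0$ is within $\kappa\ell/8$ of $Z$. At points of $Z$, the operator
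$$(I-F)^{-1}=(I-LG)^{-1}(I-LG_2)$$
has norm at most some $C_3\ge1$ independent of $r$. The determinant is thus a product of at most $n$ numbers of modulus at least $1/C_3$, and
$$h(\zeta)\le Cn\log(2/r),\qquad\zeta\in Z.\tag{4.4}$$

**3. Propagating the bound.** Let $\gamma$ be a path starting at $z$ as in Definition 4.1. For $r\le t\le\ell$ we have $D(\gamma(t),\kappa t/2)\subset\Omega_r$. Denote by $\bar h(t)$ the mean of $h$ over $D(\gamma(t),\kappa t/4)$. We use that $h\ge0$, and that its means over concentric discs do not increase with the radius.

Take $\zeta\in Z$ within $\kappa\ell/8$ of $\gamma(\ell)\in Z_0$. Then
$$D(\gamma(\ell),\kappa\ell/4)\subset D(\zeta,3\kappa\ell/8)\subset\Omega_r,$$
so $\bar h(\ell)\le3h(\zeta)$.

Next, let $r\le t'\le t\le\ell$ with $t'\ge(1-\kappa/4)t$. Then $D(\gamma(t'),\kappa t'/4)\subset D(\gamma(t),\kappa t/2)$, and the ratio of the areas is less than $8$. Hence $\bar h(t')\le8\bar h(t)$. At most $1+4\kappa^{-1}\log(1/r)$ such steps lead from $\ell$ to $r$, so
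$$\bar h(r)\le24\,r^{-9/\kappa}h(\zeta).$$
By (4.3) and (4.4), the disc $D(\gamma(r),\kappa r/4)\subset D(z,2r)$ has the required property with
$$\Phi(r)=C\big(1+n(\varepsilon r^p)\big)r^{-10/\kappa}.$$
Finally, $\log(1+n(s))=\sum_{j:\,s_j(G)>s}\log(1+1/j)$. Therefore
$$\int_0^\infty\log\big(1+n(\varepsilon r^p)\big)\,dr=\varepsilon^{-1/p}\sum_js_j(G)^{1/p}\log(1+1/j)<\infty,$$
which proves (4.1). ∎

**Proposition 4.6.** *Assume Hypothesis 4.2, and let $U$ be an open neighbourhood of $\lambda_0$. There are a neighbourhood $U'\subset U$ of $\lambda_0$ and a constant $C$ such that every function $\varphi$ holomorphic on $U$ with*
$$|\varphi(\lambda)|\le\|R(\lambda)\|,\qquad\lambda\in U\cap\rho(T),$$
*satisfies $|\varphi|\le C$ on $U'$.*

*Proof.* Choose $\delta<\ell$ with $\overline{D(\lambda_0,\delta)}\subset U$, and put $\eta=\kappa^2/64$. The function $g=\log^+|\varphi|$ is continuous and subharmonic. Suppose $D(z,2r)\subset D(\lambda_0,\delta)$. The disc provided by Lemma 4.5 occupies the proportion $\eta$ of $D(z,2r)$, so the mean value inequality gives
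$$g(z)\le\eta\,\Phi(r)+(1-\eta)\max_{\overline{D(z,2r)}}g.\tag{4.5}$$

We now use Domar's iteration. Let $\tau=(1-\eta/2)/(1-\eta)>1$ and
$$r_k=2^{-k}+\operatorname{meas}\{r\in(0,\ell]:2\Phi(r)>\tau^k\}.$$
By (4.1), $\sum_{k\ge1}r_k<\infty$. Fix $k_0$ with $\sum_{k\ge k_0}r_k<\delta/4$; this choice does not depend on $\varphi$. Since $\Phi$ is non-increasing, $2\Phi(r_k)\le\tau^k$ for $k\ge k_0$.

Suppose that $g(z_{k_0})\ge\tau^{k_0}$ at some $z_{k_0}\in D(\lambda_0,\delta/2)$. Applying (4.5) repeatedly, we find points $z_k$ with
$$|z_{k+1}-z_k|\le2r_k,\qquad g(z_{k+1})\ge\frac{\tau^k-\eta\tau^k/2}{1-\eta}=\tau^{k+1}.$$
All the discs involved stay in $D(\lambda_0,\delta)$, where $g$ is bounded. This is a contradiction. Hence $g<\tau^{k_0}$ on $U'=D(\lambda_0,\delta/2)$. ∎

*Proof of Theorem 4.3.* **1. Points of $\rho(T_d)$ are regular.** By (2.6), the bordered resolvent equals $\widetilde PR_d(\lambda)P|_{\overline{\mathcal S}}$, so it is regular on $\rho(T_d)$. By (2.2) and (2.3),
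$$M(\lambda)=M(\mu)-(\lambda-\mu)\widetilde S_{\bar\mu}^{\,*}S_\mu-(\lambda-\mu)^2\,\widetilde S_{\bar\mu}^{\,*}\widetilde PR(\lambda)S_\mu .$$
Thus $M$ is regular wherever the bordered resolvent is.

**2. Regular points of $M$ lie in $\rho(T_d)$.** Suppose that $M$ extends holomorphically to a neighbourhood $U$ of $\lambda_0$. Then so do its divided differences. By (2.5), for all $u\in\mathcal S$ and $v\in\widetilde{\mathcal S}$ the function $\langle R(\lambda)u,v\rangle$ extends holomorphically to the same set $U$.

By (2.6), this function is bounded in modulus by $\|R(\lambda)\|\,\|Pu\|\,\|Pv\|$ on $U\cap\rho(T)$. Proposition 4.6 gives
$$|\langle R_d(\lambda)Pu,Pv\rangle|\le C\|Pu\|\,\|Pv\|,\qquad\lambda\in U'\cap\rho(T),$$
with $C$ and $U'$ independent of $u$ and $v$. By the density statement of Lemma 2.2, $\|R_d(\lambda)\|\le C$ on $U'\cap\rho(T)$.

Since $\rho(T)$ is dense, we can choose $\lambda\in U'\cap\rho(T)$ with $C|\lambda-\lambda_0|<1$. Then $I-(\lambda_0-\lambda)R_d(\lambda)$ is invertible, and $\lambda_0\in\rho(T_d)$. ∎

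The theorem gives the following uniqueness result for the inverse problem.

**Corollary 4.7.** *Suppose that two systems satisfy Hypothesis 4.2 and that $M=M'$ on $\rho(T)\cap\rho(T')$. Then $\sigma(T_d)=\sigma(T'_d)$, and at each isolated point of this set the two Riesz projections have the same rank. In particular, $T_d$ and $T_d'$ have the same discrete eigenvalues, with multiplicities, and the same essential spectrum.*

*Proof.* The set $\rho(T)\cap\rho(T')$ is open and dense, so $\operatorname{sing}M=\operatorname{sing}M'$. Let $\Pi$ be the Riesz projection of $T_d$ at an isolated point. By (2.5) and (2.6),
$$\langle\Pi PS_\mu f,P\widetilde S_{\bar\nu}g\rangle=\frac1{2\pi i}\oint\langle M[\lambda,\mu,\nu]f,g\rangle\,d\lambda,$$
where the continuation of $M$ is integrated over a small circle. For $\mu,\nu\in\rho(T)\cap\rho(T')$, the vectors $PS_\mu f$ and $P\widetilde S_{\bar\nu}g$ form two total sets in $H_d$. So $\operatorname{rank}\Pi$ is the supremum of the ranks of finite matrices determined by $M$. ∎

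**Corollary 4.8.** *In the Friedrichs model, let $K$ be bounded with $\operatorname{Im}K\in\mathfrak S_\omega$, and let $B\ne\pm\pi i$. Then the conclusion of Theorem 4.3 holds for $T=A_B$.*

*Proof.* Take $T_0=Q+\operatorname{Re}K$. By Lemma 3.1, $\rho(A_B)$ meets both half-planes. For large $\operatorname{Im}\mu$, the resolvent difference is the sum of $-i(A_\infty-\mu)^{-1}(\operatorname{Im}K)R_0(\mu)$ and an operator of rank at most one. ∎

**Example 4.9.** Let $K=\langle\cdot,\phi\rangle\psi$ with arbitrary $\phi,\psi\in L^2(\mathbb R)$, and let $B\ne\pm\pi i$. Write $\widehat f(\lambda)=\int f(x)(x-\lambda)^{-1}dx$. Using the formula for $M$ in [8, Section 3], we see that the spectrum of the detectable part of $A_B$ is the singular set of
$$\Big[\pi i\operatorname{sign}(\operatorname{Im}\lambda)-\frac{\widehat\psi(\lambda)\,\widehat{\overline\phi}(\lambda)}{1+\widehat{\psi\overline\phi}(\lambda)}-B\Big]^{-1}.$$
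No knowledge of the detectable subspaces is needed.

## 5. Sharpness of the Matsaev condition

We now show that the summability condition cannot be weakened.

### 5.1. The Friedrichs model

Let $\mathcal I=[-1,1]$, and let $\Delta\subset(-1,1)$ be a closed interval of positive length. Define $\varrho=2/|\Delta|$ on $\Delta$, $\varrho=0$ on $\mathcal I\setminus\Delta$, and $\varrho=1$ outside $\mathcal I$.

**Theorem 5.1.** *Let $(a_j)$ be a positive non-increasing sequence with $a_j\to0$ and $\sum a_j/j=\infty$. There are a compact operator $K$ with $s_j(K)=O(a_j)$ and a selfadjoint operator $K'$ of rank at most two such that, for every real $B$, the corresponding Friedrichs models $A_B$ and $A_B'$ have the following properties.*

1. *They have the same $M$-function on $\mathbb C\setminus\mathbb R$. It is regular on $(-1,1)\setminus\Delta$, except for at most two poles.*
2. *Both detectable subspaces of $A_B$ equal $L^2(\mathbb R)$, and $\sigma(A_B)=\mathbb R$.*
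3. *The detectable part of $A_B'$ has at most two spectral points in $(-1,1)\setminus\Delta$.*

**Remark 5.2.** Any two-sided ideal of compact operators not contained in $\mathfrak S_\omega$ contains such a $K$: take for $(a_j)$ the singular values of one of its elements outside $\mathfrak S_\omega$. In every such ideal, therefore, both Theorem 4.3 and Corollary 4.7 fail.

We use Levinson's uniqueness theorem [16, Chapter VII, §A]. It states that if a finite complex measure $\nu$ on $\mathbb R$ satisfies
$$\int_0^\infty\log\frac1{|\nu|([t,\infty))}\,\frac{dt}{1+t^2}=\infty,$$
and its Fourier transform vanishes on an interval, then $\nu=0$.

Let $X$ be multiplication by $x$ in $L^2(\mathcal I)$, and let $\chi\in L^2(\mathcal I)$ be the constant function $1$.

**Lemma 5.3.** *For $(a_j)$ as above, there is a bounded operator $J$ in $L^2(\mathcal I)$ with $s_j(J-X)=O(a_j)$ and $\sigma(J)=\mathcal I$ such that*
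$$\langle(J-\lambda)^{-1}\chi,\chi\rangle=\int_{\mathcal I}\frac{\varrho(x)}{x-\lambda}\,dx,\qquad\lambda\notin\mathcal I,\tag{5.1}$$
*and each of the families $(J-\lambda)^{-1}\chi$ and $(J^*-\lambda)^{-1}\chi$, $\lambda\notin\mathbb R$, is total.*

*Proof.* **1. A weighted Jacobi matrix.** The functions
$$e_n(\cos\theta)=\sqrt{2/\pi}\,\frac{\sin n\theta}{\sqrt{\sin\theta}},\qquad n\ge1,\quad0<\theta<\pi,$$
form an orthonormal basis of $L^2(\mathcal I)$. They satisfy $Xe_n=\frac12(e_{n+1}+e_{n-1})$, where $e_0=0$. Put $w_n=\exp\sum_{1\le k<n}a_{3k}$. Since $(a_j)$ is monotone,
$$\sum_n\frac{\log w_n}{n^2}\ge\sum_k\frac{a_{3k}}{k+1}=\infty.\tag{5.2}$$
With $w_0=1$, define
$$J_0e_n=\frac{w_{n+1}e_{n+1}+w_{n-1}e_{n-1}}{2w_n},\qquad Ye_n=\frac{e_n}{w_n}.$$
Then $Y$ is bounded, selfadjoint and injective, and $YJ_0=XY$.

The operator $J_0-X$ is a sum of two weighted shifts with weights $\frac12(e^{\pm a_{3n}}-1)$. Hence $s_{2n-1}(J_0-X)\le Ca_{3n}$. Taking $n=\lceil j/3\rceil$, we see that every finite rank perturbation of $J_0-X$ has singular values $O(a_j)$.

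As $J_0-X$ is compact, $\mathcal I\subseteq\sigma(J_0)$, and any further spectrum consists of eigenvalues. There are none, because $YJ_0=XY$, $Y$ is injective and $X$ has no eigenvalues. Thus $\sigma(J_0)=\mathcal I$.

**2. Two cyclic vectors.** Let $b=e_1$ and $c=Y(\varrho/e_1)$. For $u\in L^2(\mathcal I)$,
$$\langle(J_0-\lambda)^{-1}u,c\rangle=\int_{\mathcal I}\frac{(Yu)(x)\,\varrho(x)}{e_1(x)\,(x-\lambda)}\,dx.\tag{5.3}$$
For $u=b$ this is the right-hand side of (5.1). Similarly, $\langle b,c\rangle=\int_{\mathcal I}\varrho=2$.

The span of the vectors $J_0^kb$ contains every $e_n$. Expanding the resolvent at infinity shows that the family $(J_0-\lambda)^{-1}b$ is total.

Suppose that $u=\sum u_ne_n$ is orthogonal to all $(J_0^*-\lambda)^{-1}c$. Then (5.3) vanishes identically, so $Yu=0$ almost everywhere on $\Delta$. The $L^2$ function
$$f(\theta)=\sum_{n\ge1}u_nw_n^{-1}\sin n\theta$$
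therefore vanishes almost everywhere on an interval. For small $\delta>0$, so does its average $f_\delta$ over $[\theta-\delta,\theta+\delta]$.

Averaging multiplies the $k$-th Fourier coefficient by $\sin(k\delta)/(k\delta)$. By the Cauchy–Schwarz inequality, the moduli of the coefficients of $f_\delta$ with $|k|\ge n$ have sum at most $C_\delta/w_n$. In view of (5.2), Levinson's theorem applies to the measure on $\mathbb Z$ formed by these coefficients. It gives $f_\delta=0$. Letting $\delta\to0$, we obtain $u=0$.

**3. Normalising the vectors.** Let $\mathcal E=\operatorname{Span}\{b,c,\chi\}$. Define an invertible operator $W$ which equals $I$ on $\mathcal E^\perp$, sends $b$ to $\chi$, and maps $\mathcal E\cap c^\perp$ bijectively onto $\mathcal E\cap\chi^\perp$. Since $\langle b,c\rangle=2=\langle\chi,\chi\rangle$, this is possible, and $\langle Wu,\chi\rangle=\langle u,c\rangle$ for all $u$. Thus $Wb=\chi$ and $W^*\chi=c$.

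The operator $J=WJ_0W^{-1}$ differs from $J_0$ by finite rank, and has all the stated properties. ∎

*Proof of Theorem 5.1.* In $L^2(\mathbb R)=L^2(\mathcal I)\oplus L^2(\mathbb R\setminus\mathcal I)$, put $K=(J-X)\oplus0$. For non-real $\lambda$ we have $\lambda\in\rho(A_\infty)$ and
$$u_\lambda=(J-\lambda)^{-1}\chi\oplus\frac1{x-\lambda},\qquad m(\lambda)=\lim_{r\to\infty}\int_{-r}^r\frac{\varrho(x)}{x-\lambda}\,dx.$$
Since $\operatorname{Im}m(\lambda)\ne0$, Lemma 3.1 gives $\sigma(A_B)\subseteq\mathbb R$. Equality holds, because the resolvents of $A_B$ and $Q$ differ by a compact operator.

On each of the two intervals forming $(-1,1)\setminus\Delta$, the function $m$ is analytic, real and strictly increasing. So $M=(m-B)^{-1}$ has at most one pole on each of them, and no other singularity.

Suppose that $g_1\oplus g_2$ is orthogonal to every $u_\lambda$. Then
$$\int_{|x|>1}\frac{\overline{g_2(x)}}{x-\lambda}\,dx=-\langle(J-\lambda)^{-1}\chi,g_1\rangle.$$
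The right-hand side is holomorphic off $\mathcal I$, so the Plemelj formula gives $g_2=0$. Then $g_1=0$ by Lemma 5.3. The same argument with $J^*$ shows that $\widetilde{\mathcal S}$ is dense. This proves (2).

Finally, $\sqrt\varrho\,|_{\mathcal I}$ and $\chi$ are real functions of equal norm. Let $W'$ be the reflection in a hyperplane which interchanges them. Put $J'=W'XW'$ and $K'=(J'-X)\oplus0$. Then $K'$ is selfadjoint of rank at most two, and $J'$ satisfies (5.1). Hence $A_B'$ has the same function $m$, which completes the proof of (1). Statement (3) follows from Corollary 4.8. ∎

### 5.2. General selfadjoint operators

The same construction settles the problem for every selfadjoint operator and every symmetrically normed ideal.

**Theorem 5.4.** *Let $T_0$ be selfadjoint, and let $\mathfrak J$ be a symmetrically normed ideal of compact operators. The following are equivalent.*

1. *$\sigma(T_d)=\operatorname{sing}M$ for every system with $T=T_0+K$, $K\in\mathfrak J$.*
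2. *Either $\mathfrak J\subseteq\mathfrak S_\omega$, or $\sigma_{\rm ess}(T_0)$ contains no interval.*

*Proof.* If $\mathfrak J\subseteq\mathfrak S_\omega$, Theorem 4.3 gives (1). If $\sigma_{\rm ess}(T_0)$ contains no interval, its complement in $\mathbb C$ is connected, and so $\sigma(T)\setminus\sigma_{\rm ess}(T_0)$ is countable. Every point is then enclosed by arbitrarily small rectangles with boundary in $\rho(T)$. The conclusion of Proposition 4.6 follows from the maximum principle, and the proof of Theorem 4.3 applies unchanged.

Now suppose that (2) fails. After an affine change of variable, $\mathcal I\subseteq\sigma_{\rm ess}(T_0)$. By Lemma 5.3 we can choose $J$ with $J-X\in\mathfrak J$.

The norm of $\mathfrak J$ is not equivalent to the trace norm, since otherwise $\mathfrak J$ would be contained in the trace class. By Kuroda's theorem [15, Theorem X.2.3], every selfadjoint operator can therefore be made diagonal by adding a selfadjoint element of $\mathfrak J$. Let $(x_n)$ and $(t_n)$ be the diagonal entries obtained in this way from $X$ and $T_0$.

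By the min–max principle, the $j$-th largest of the numbers $(x_n-1)_+$ is at most the $j$-th singular value of the perturbation added to $X$. The same holds at $-1$. After a further perturbation in $\mathfrak J$, we may thus assume that all $x_n$ lie in $\mathcal I$.

Every point of $\mathcal I$ is a cluster point of $(t_n)$, so there are distinct indices $k_n$ with $|t_{k_n}-x_n|<2^{-n}$. Consequently, for some $K\in\mathfrak J$, the operator $T_0+K$ is unitarily equivalent to $J\oplus T'$ with $T'$ selfadjoint. For the system (2.4) with $f=g=\chi\oplus0$, Lemma 5.3 gives $T_d=J$. Hence $\sigma(T_d)=\mathcal I$, whereas $\operatorname{sing}M=\Delta$. ∎

## 6. Differential operators

We conclude with two applications.

### 6.1. Schrödinger operators with partial boundary data

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a half-space or the connected exterior of a bounded Lipschitz domain. Let $V\in L^\infty(\Omega)$ be complex-valued. The Neumann realisation $T$ of $-\Delta+V$ is associated with the form
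$$\mathfrak t[u,\varphi]=\int_\Omega\nabla u\cdot\overline{\nabla\varphi}+Vu\overline\varphi\qquad\text{on }H^1(\Omega).$$
Let $\mathcal O\subset\partial\Omega$ be non-empty, bounded and relatively open. For $\lambda\in\rho(T)$ and $f\in L^2(\mathcal O)$, let $S_\lambda f$ be the solution $u\in H^1(\Omega)$ of
$$\mathfrak t[u,\varphi]-\lambda\langle u,\varphi\rangle=\int_{\mathcal O}f\overline\varphi,\qquad\varphi\in H^1(\Omega).$$
The local Neumann-to-Dirichlet map is $\Lambda(\lambda)f=(S_\lambda f)|_{\mathcal O}$.

**Theorem 6.1.** *Let $v(r)=\operatorname{ess\,sup}_{|x|>r}|\operatorname{Im}V(x)|$. If $\int_1^\infty v(r)\,dr/r<\infty$, then $\sigma(T)=\operatorname{sing}\Lambda$.*

**Remark 6.2.** The real part of $V$ is an arbitrary bounded function, and decay of $\operatorname{Im}V$ like $(\log|x|)^{-1-\varepsilon}$ suffices. For real potentials, see [2, 3].

*Proof.* **1. The system.** Define $\widetilde S_{\bar\lambda}$ in the same way as $S_\lambda$, with $\overline V$ and $\bar\lambda$ in place of $V$ and $\lambda$. The weak formulation gives (2.2), as well as
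$$\widetilde S_{\bar\lambda}^{\,*}h=(R(\lambda)h)|_{\mathcal O},\qquad h\in L^2(\Omega).\tag{6.1}$$
Since $S_\lambda-S_\mu=(\lambda-\mu)R(\mu)S_\lambda$, the identity (2.3) holds with $M=-\Lambda$.

**2. The Matsaev condition.** Let $T_0$ be the Neumann realisation of $-\Delta+\operatorname{Re}V$. The spectrum of $T$ lies in a horizontal strip, and $G=-iR(\mu)(\operatorname{Im}V)R_0(\mu)$.

The operator $R_0(\mu)$ maps $L^2(\Omega)$ boundedly into $H^1(\Omega)$, and $H^1(\Omega)$ has a bounded extension operator to $H^1(\mathbb R^N)$. Divide $[-k,k]^N$ into $(2k^2)^N$ cubes of side $1/k$. Approximate the extended function by its mean on each cube, and by zero elsewhere. Poincaré's inequality gives
$$s_j(G)\le C\big(v(k)+1/k\big),\qquad j>(2k^2)^N.$$
Hence $\sum_js_j(G)/j\le C+C\sum_k(v(k)+1/k)/k<\infty$.

**3. The detectable subspaces.** Following Behrndt and Rohleder, we introduce an additional variable. We may assume $\operatorname{Re}V\ge1$. Let $h\perp\widetilde{\mathcal S}$. By (6.1), $R(\lambda)h$ vanishes on $\mathcal O$ for all $\lambda\in\rho(T)$.

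For $y>0$, the function $\Psi(y)=e^{-y\sqrt T}h$ is a Dunford integral of $e^{-y\sqrt\lambda}R(\lambda)h$. This integral converges in $H^1(\Omega)$, together with its $y$-derivatives. Therefore $\Psi(y)|_{\mathcal O}=0$ and $\Psi''=T\Psi$. Also $\Psi(y)\to h$ as $y\to0$.

Choose a ball $\mathcal B$ centred on $\mathcal O$ with $\mathcal B\cap\partial\Omega\subset\mathcal O$, and extend $\Psi$ and $V$ by zero to $\Omega\cup\mathcal B$. Both Cauchy data of $\Psi$ vanish on $\mathcal O$. So the extension is a weak solution of
$$-\Delta_{x,y}\Psi+V\Psi=0\qquad\text{in }(\Omega\cup\mathcal B)\times(0,\infty),$$
and it vanishes on a non-empty open set. By unique continuation for bounded potentials [14, Theorem 17.2.6], $\Psi=0$, and thus $h=0$.

The same argument for $\overline V$ shows that $\mathcal S$ is dense. Theorem 4.3 completes the proof. ∎

### 6.2. Hain–Lüst operators

**Example 6.3.** Consider
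$$\widetilde A^*=\begin{pmatrix}-d^2/dx^2+q&\widetilde w\\w&u\end{pmatrix}\qquad\text{on }H^2(0,1)\oplus L^2(0,1),$$
with complex $L^\infty$ coefficients. For $y$ the first component, take the boundary maps $\Gamma_1=(-y'(1),y'(0))$ and $\Gamma_2=(y(1),y(0))$, as in [5, Section 5]. Suppose that the essential range of $u$ lies on a Lipschitz graph. Then the conclusion of Theorem 4.3 holds for every $2\times2$ matrix $B$.

To see this, fix $c>\|u\|_\infty$. Let $T_0$ be the direct sum of the Neumann realisation of $-d^2/dx^2+c$ and multiplication by $u$. This operator is normal. The set $\Sigma=\operatorname{essran}u\cup[c,\infty)$ is accessible and has connected complement, which meets $\rho(A_B)$ because $A_B$ is m-sectorial.

For $B=0$, the difference $A_B-T_0$ is bounded and its lower right entry vanishes. The first components of the resolvents of $T_0$ and $A_B^*$ map into $H^2(0,1)$, and are therefore of trace class. It follows that $G$ is of trace class. Changing $B$ alters the resolvent by rank at most two, so Hypothesis 4.2 holds for every $B$.

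For such $u$, this supplies the explanation sought in [5] for the agreement between the singularities of $M$ and those of the bordered resolvent.
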